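\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\usepackage[hidelinks]{hyperref}
\def\ZZ{{\bf Z}}
\def\cE{{\cal E}}
\def\cC{{\cal C}}
\def\eps{\varepsilon}
\def\abs#1{\left\vert #1\right\vert}
\def\Mod#1{\ (\mathrm{mod}\ #1)}
\def\tr{\mathrm{tr}\,}
\def\adj{\mathrm{adj}\,}
\def\pn{\medskip\par\noindent}
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hbox{}\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\title{On the recognition of Alexander-Conway polynomials\\ of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Fox asked in 1962 for a characterization of the Alexander polynomials of alternating knots.
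We prove that recognizing these polynomials is an NP-complete problem.
This is already true for polynomials of degree four, and it is true in every fixed genus $g\ge 2$.
It remains true for special alternating knots, although the trapezoidal conjecture is known for them.
We also show, with no complexity assumption, that no finite Boolean combination of polynomial inequalities and congruences characterizes these polynomials.
Both results come from a description of the alternating knots whose Conway polynomial is nearly proportional to $z^2$ times a Fibonacci polynomial.
\pn
{\bf MSC2020}: 57K10, 57K14, 68Q17, 11D09
\pn
{\bf Keywords}: alternating knot, Conway polynomial, Alexander polynomial, Fibonacci polynomial, NP-completeness
\end{abstract}
\begin{center}
\parbox{12cm}{\small\tableofcontents}
\end{center}

\section{Introduction}
This paper is about a problem of Fox \cite{Fo}: which polynomials are Alexander polynomials of alternating knots?
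It is equivalent to ask for their Conway polynomials.
Every even polynomial $\nabla\in\ZZ[z]$ with $\nabla(0)=1$ is the Conway polynomial of some knot \cite{Se}, but no characterization is known for alternating knots (see \cite{GLY}).
\pn
Many necessary conditions have been found.
The Alexander coefficients alternate in sign \cite{Cw1,Mu}, and they satisfy the inequalities of Ozsv\'ath and Szab\'o \cite{OS}.
Jong gave further inequalities in genus two \cite{Jo1,Jo2}.
For two-bridge knots, Nakanishi and Suketa \cite{NS}, and then Koseleff and Pecker \cite{KP}, gave conditions that are easy to test.
Fox conjectured that the absolute values of the coefficients form a trapezoidal sequence.
This is known for two-bridge knots \cite{Ha}, in genus at most four \cite{St2}, for special alternating knots \cite{HMV,GY} and for their diagrammatic plumbings \cite{AJK}.
We show that no list of conditions which can be tested in polynomial time is complete, unless ${\rm P}={\rm NP}$.
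Polynomials are given by the list of their coefficients, written in binary.
\pn
In section 2, we recall the structure of the Seifert matrix of an alternating diagram, and Stoimenow's reduction to finitely many diagrams in each genus.
It follows that the recognition problem is in NP.
\pn
In section 3, we describe the limits of the normalized Conway polynomials of a given genus.
Let $f_k$ be the Fibonacci polynomials:
$$f_0=0,\quad f_1=1,\quad f_{k+1}=zf_k+f_{k-1}.$$
We fix $g\ge2$ and put $m=2g-1$.
Near the limit $z^2f_m$, and outside a strip, the polynomial forces two Seifert circles to be joined by $m$ crossings (Theorem \ref{parallel}).
\pn
In section 4, this is applied to the polynomials of degree $2g$
$$P_{a,b}(z)=(1+az^2)f_m(z)+bz\,f_{m-1}(z).$$
We denote by $K_m(p,q,r)$ the pretzel knot with three odd parameters $p,q,r$, in which one crossing of the third band is replaced by $m$ parallel crossings.
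\pn
{\bf Theorem \ref{structure}.}
{\em Let $g\ge2$. There are an integer $\kappa\ge1$ and a finite set $\cE\subset\ZZ^4$ with the following property.
If $b\ge\kappa$, $a\ge\kappa b$, and $K$ is an alternating knot with $\nabla_K=P_{a,b}$, then one of the following holds.
\begin{enumerate}
\item Up to mirror symmetry $K=K_m(p,q,r)$, where $p,q,r$ are odd positive integers such that $p+q=2b$ and $pq+qr+rp=4a-1$.
\item There are $(\alpha,\beta,\gamma,\delta)\in\cE$ and $x,y\in\ZZ$ such that $a=xy+\delta$ and $b=\alpha x+\beta y+\gamma$.
\end{enumerate}}
\noindent
The first case asks for a small square root of $1-4a$ modulo $b$.
Manders and Adleman proved that questions of this type are NP-complete \cite{MA}.
In section 5, we adapt their construction so as to avoid the second case, and we obtain our main result.
\pn
{\bf Theorem \ref{main}.}
{\em Let $g\ge2$. It is NP-complete to decide whether a polynomial of degree $2g$ is the Conway polynomial of an alternating knot.
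The same holds for special alternating knots.
The problem is NP-hard for every class of alternating knots which contains the knots $K_m(p,q,r)$.}
\pn
For example, it is NP-hard for alternating Montesinos knots, and for alternating knots with at most three bridges.
The bound on $g$ is sharp, since every polynomial $1+az^2$ with $a\ne0$ is the Conway polynomial of a twist knot.
We also obtain an unconditional statement.
\pn
{\bf Theorem \ref{noformula}.}
{\em Let $g\ge2$. The set of Conway polynomials of alternating knots of genus $g$ is not defined by any finite Boolean combination of polynomial inequalities and polynomial congruences (with fixed moduli) in the coefficients.}
\pn
These results do not decide the trapezoidal conjecture, nor the complexity of the recognition problem for two-bridge knots.
We state two remaining questions in section 6.

\section{Seifert matrices of alternating diagrams}
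For a square integer matrix $V$ of size $d$, we write
$$\nabla_V(z)=\det\bigl(t^{1/2}V-t^{-1/2}V^T\bigr)=c_dz^d+c_{d-2}z^{d-2}+\cdots,\qquad z=t^{1/2}-t^{-1/2}.$$
We have $\nabla_{V^T}=\nabla_V$.
If $\det V\neq 0$, the two highest powers of $t$ give
\begin{equation}\label{coeffs}
c_d=\det V,\qquad c_{d-2}=\det V\cdot\bigl(d-\tr(V^{-1}V^T)\bigr).
\end{equation}
When $V$ is a Seifert matrix of a knot $K$, then $\nabla_V$ is its Conway polynomial $\nabla_K$.
Its Alexander polynomial is $\Delta_K(t)=\nabla_K(t^{1/2}-t^{-1/2})$.
Each is computed from the other in polynomial time, so our results apply to both.
For a Seifert matrix of a link, $\nabla_V(0)$ is $1$ or $0$ according as the link is a knot or not, and $\abs{\nabla_V(2i)}$ is the determinant of the link.
\pn
Let $D$ be a connected oriented diagram on the sphere.
Its Seifert graph $\Gamma$ has a vertex for each Seifert circle and an edge for each crossing.
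It is bipartite, and $D$ is reduced if and only if $\Gamma$ has no bridge.
Edges with the same two endpoints are called parallel.
The blocks of $\Gamma$ are its maximal connected subgraphs without cut vertex.
An alternating diagram is special if all its crossings have the same sign.
\pn
The surface given by Seifert's algorithm retracts onto $\Gamma$.
Its Seifert form $\theta$ is thus defined on
$$H_1(\Gamma)=\bigoplus_{B\ \rm block}H_1(B),$$
and $\theta(x,y)-\theta(y,x)$ is the intersection form of the surface.
We orient the edges, and we denote by $v_e(x)$ the coefficient of the edge $e$ in the cycle $x$.
Once a basis is chosen, we regard $v_e$ as a column vector.
The sign of $\theta$ is chosen so that the positive Hopf band has matrix $(1)$.
\pn
The following facts are classical.
\begin{lemma}[see \cite{Cr,GL}]\label{classical}
Let $D$ be a connected alternating diagram.
\begin{enumerate}
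\item The crossings of a block $B$ have the same sign $\eps_B$, and they lie on one side of each Seifert circle.
Two blocks attached to opposite sides of a Seifert circle have opposite signs.
\item For $x,y\in H_1(B)$, we have $\theta(x,y)+\theta(y,x)=\eps_B\sum_e v_e(x)v_e(y)$.
\item For a suitable order of the blocks, the matrix of $\theta$ on $\bigoplus H_1(B)$ is block triangular.
\end{enumerate}
\end{lemma}
The second statement is the Goeritz form of the special diagram defined by $B$.
The third holds because the surface is an iterated Murasugi sum of the surfaces of its blocks.

\begin{corollary}\label{nonzero}
For every subgraph $\Gamma'$ of $\Gamma$, the restriction of $\theta$ to $H_1(\Gamma')$ has a nonzero determinant.
\end{corollary}
\Pf
We have $H_1(\Gamma')=\bigoplus H_1(\Gamma'\cap B)$.
The matrix is block triangular, and each diagonal block has a definite symmetric part.
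\EPf

In particular, the rank $d$ of $H_1(\Gamma)$ is the degree of the Conway polynomial.
For a knot of genus $g$, we have $d=2g$.
\pn
Let $D^0$ be a reduced alternating diagram, and let $w=(w_e)$ be nonnegative integers indexed by its crossings.
We denote by $D^0(w)$ the alternating diagram obtained by adding $w_e$ full twists to the band of each crossing $e$.
In the Seifert graph, the edge $e$ becomes a path of $2w_e+1$ edges.
If $V^0$ is a Seifert matrix of $D^0$ and $\eps_e$ is the sign of $e$, then $D^0(w)$ has the Seifert matrix
\begin{equation}\label{twist}
V=V^0+\sum_e\eps_e\,w_e\,v_ev_e^T.
\end{equation}
The next lemma is a form of Stoimenow's finiteness theorem.

\begin{lemma}[\cite{St1}]\label{generators}
Every reduced alternating knot diagram with $d\ge2$ is of the form $D^0(w)$, where $D^0$ is a reduced alternating knot diagram with at most $6d$ crossings.
\end{lemma}
\Pf
Since $\Gamma$ has no bridge, it is a subdivision of a graph whose vertices have degree at least $3$.
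This graph has at most $3d-3$ edges.
A vertex of degree $2$ of $\Gamma$ is not a cut vertex, so its Seifert circle bounds a bigon of the diagram.
Each subdivided edge is therefore a twisted band.
We remove full twists from it until one or two crossings remain.
\EPf

We call such a diagram $D^0$ a generator. There are finitely many generators of each genus.

\begin{proposition}\label{inNP}
The problem of deciding whether a polynomial of arbitrary degree is the Conway polynomial of an alternating (or special alternating) knot is in NP.
\end{proposition}
\Pf
We may suppose $d\ge2$. We take $(D^0,w)$ as a certificate, and we check it by Formula (\ref{twist}).
It is enough to show that $w_e\le\abs{c_d}$.
\pn
By Lemma \ref{classical}, $c_d$ is the product of the nonzero integers $\det V_B$, where $V_B$ is the matrix of $\theta$ on $H_1(B)$.
Let $B$ be the block containing $e$.
We have $\eps_BV_B=V'+w_ev_ev_e^T$, where $V'$ corresponds to $w_e=0$ and has a positive definite symmetric part.
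As $e$ is not a bridge, $v_e$ is a primitive vector, and
$$\det(\eps_BV_B)=\det V'+w_e\det\bigl(V'|_{\ker v_e}\bigr).$$
Both determinants on the right are positive integers, whence $w_e\le\abs{c_d}$.
\EPf

\section{Limits of Conway polynomials}
We first let some of the $w_e$ tend to infinity.

\begin{proposition}\label{limit}
Let $(D_n)$ be a sequence of reduced alternating knot diagrams of genus $g\ge1$.
After passing to a subsequence, they have Seifert matrices
$$V_n=\begin{pmatrix}X+N_n&Y\\ Z&W\end{pmatrix},$$
where $X,Y,Z,W$ do not depend on $n$, and $W$ is the matrix of $\theta$ on the homology of a subgraph of the Seifert graph of $D_n$.
Moreover, if $\rho\ge0$ is the size of $N_n$, then
\begin{equation}\label{lim}
\lim_{n\to\infty}\frac{\nabla_{V_n}(z)}{\det V_n}=z^\rho\,\frac{\nabla_W(z)}{\det W}.
\end{equation}
\end{proposition}
\Pf
By Lemma \ref{generators}, we may suppose that all the $D_n$ have the same generator, and that each $w_e$ either is constant or tends to infinity.
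In the second case, we say that $e$ is heavy.
Let $H$ be the homology of the Seifert graph, and let $\Lambda$ be the common kernel of the forms $v_e$, for $e$ heavy.
It is the homology of the subgraph obtained by deleting the heavy paths.
We choose a basis of $H$ which ends with a basis of $\Lambda$.
By Formula (\ref{twist}), $V_n$ has the required form, where $N_n$ is the matrix of $\sum_{e\ \rm heavy}\eps_ew_ev_ev_e^T$ on $H/\Lambda$.
\pn
The decomposition $H/\Lambda=\bigoplus H_1(B)/(\Lambda\cap H_1(B))$ is orthogonal for this form.
On the summand $B$ all the signs equal $\eps_B$, and the heavy forms $v_e$ have no common zero except $0$.
Consequently all the eigenvalues of $N_n$ tend to infinity in absolute value, and $N_n^{-1}$ tends to $0$.
\pn
The matrix $t^{1/2}V_n-t^{-1/2}V_n^T$ is a constant matrix plus $zN_n$ in the upper left corner.
Multiplying its first $\rho$ rows by $N_n^{-1}$, we see that $\nabla_{V_n}/\det N_n$ tends to $z^\rho\nabla_W$.
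In the same way $\det V_n/\det N_n$ tends to $\det W$, which is not zero by Corollary \ref{nonzero}.
\EPf

\begin{remark}
The polynomials $\nabla_K/c_{2g}$ of the alternating knots of genus $g$ therefore form a set whose closure is compact and countable.
\end{remark}
From now on, we fix
$$g\ge2,\qquad d=2g,\qquad m=2g-1.$$
The polynomial $f_m=z^{m-1}+(m-2)z^{m-3}+\cdots$ is the Conway polynomial of the torus knot ${\rm T}(2,m)$ and of its mirror image.
We have $f_m(0)=1$ and $\abs{f_m(2i)}=m$.
It is well known that this polynomial detects ${\rm T}(2,m)$ among alternating knots (see \cite{Ni} for a stronger result).
We need the version for subgraphs.

\begin{lemma}\label{torus}
Let $\Gamma'$ be a subgraph of the Seifert graph of an alternating diagram, and let $W$ be the matrix of $\theta$ on $H_1(\Gamma')$.
If $\nabla_W=\det W\cdot f_m$, then $\Gamma'$ contains $m$ parallel edges.
\end{lemma}
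\Pf
Let us delete the bridges of $\Gamma'$, and let $\Gamma_1,\ldots,\Gamma_k$ be the remaining components that have an edge.
Each $\Gamma_j$ is the Seifert graph of a connected reduced alternating diagram $D_j$, obtained by smoothing the other crossings and discarding the other circles.
Cycles of different $\Gamma_j$ are disjoint, so they are orthogonal for $\theta$, by statements 2 and 3 of Lemma \ref{classical}.
Hence $\nabla_W$ is the product of the Conway polynomials of the $D_j$.
\pn
It follows that $\det W=\nabla_W(0)$ is $0$ or $1$.
By Corollary \ref{nonzero}, $\det W=1$ and $\nabla_W=f_m$.
Let $d_j\ge1$ be the rank of $H_1(\Gamma_j)$, and let $n_j\ge d_j+1$ be the number of edges of $\Gamma_j$.
The determinant of a connected reduced alternating diagram is at least its number of crossings \cite{Cw2}. Thus
$$\prod_j(d_j+1)\le\prod_jn_j\le\abs{f_m(2i)}=m=1+\sum_jd_j.$$
This forces $k=1$ and $n_1=d_1+1=m$. So $\Gamma_1$ has two vertices and $m$ edges.
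\EPf

For a polynomial $\nabla=c_dz^d+c_{d-2}z^{d-2}+\cdots$, we define the linear form
$$\lambda(\nabla)=c_{d-2}-(d-3)\,c_d.$$
It vanishes on $z^2f_m$. By Formula (\ref{coeffs}), a matrix $V$ of size $d$ with $\det V\ne0$ satisfies
\begin{equation}\label{lambda}
\lambda(\nabla_V)=\det V\cdot\bigl(3-\tr(V^{-1}V^T)\bigr).
\end{equation}

\begin{theorem}\label{parallel}
There is a constant $\kappa_0$, depending only on $g$, with the following property.
Let $D$ be a reduced alternating diagram of a knot $K$ of genus $g$.
Suppose that $\abs{\lambda(\nabla_K)}\ge\kappa_0$, and that all the coefficients of $\nabla_K/c_d-z^2f_m$ are at most $1/\kappa_0$ in absolute value.
Then the Seifert graph of $D$ contains $m$ parallel edges.
\end{theorem}
\Pf
Otherwise there is a sequence of diagrams without $m$ parallel edges, for which $\abs{\lambda}$ tends to infinity and $\nabla/c_d$ tends to $z^2f_m$.
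Proposition \ref{limit} gives
$$z^\rho\,\nabla_W=\det W\cdot z^2f_m.$$
Since $f_m(0)=1$, we have $\rho\le2$.
\pn
If $\rho=0$, then $V_n$ is constant.
If $\rho=1$, then $N_n$ is an integer and
$$\nabla_{V_n}=N_n\,z\nabla_W+Q=N_n\det W\cdot z^2f_m+Q,$$
where $Q$ does not depend on $n$.
In both cases $\lambda(\nabla_{V_n})$ is constant, which is impossible.
Hence $\rho=2$, and Lemma \ref{torus} provides $m$ parallel edges, a contradiction.
\EPf

\section{A family of Montesinos knots}
A theta graph consists of two vertices joined by three paths with disjoint interiors.
Let $p,q,r$ be odd positive integers.
The plane theta graph with paths of lengths $p,q,r$ is the Seifert graph of a pretzel knot of genus one, whose crossings we take to be positive.
Let us replace one edge of the third path by $m$ parallel edges, as in Figure \ref{theta}.
We obtain a special alternating diagram of a knot of genus $g$, denoted by $K_m(p,q,r)$.
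By flypes, this knot does not depend on the chosen edge.
It is a Montesinos knot with three rational tangles, so it has at most three bridges.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1]
\draw (0,0)--(2,1.1)--(4,1.1)--(6,0);
\draw (0,0)--(6,0);
\draw (0,0)--(2,-1.1)--(4,-1.1)--(6,0);
\draw (2,-1.1) to[bend left=30] (4,-1.1);
\draw (2,-1.1) to[bend right=30] (4,-1.1);
\foreach \x/\y in {0/0,6/0,2/1.1,4/1.1,2/-1.1,4/-1.1,1.2/0,2.4/0,3.6/0,4.8/0}
  \fill (\x,\y) circle (2pt);
\node at (3,1.35) {\small $p$};
\node at (3,0.25) {\small $q$};
\node at (0.8,-0.8) {\small $r$};
\node at (3,-1.7) {\small $m$};
\end{tikzpicture}
\end{center}
\caption{The Seifert graph of $K_3(3,5,3)$}\label{theta}
\end{figure}
\pn
Recall that $P_{a,b}=(1+az^2)f_m+bzf_{m-1}$. Its leading coefficient is $a$, and
\begin{equation}\label{lambdaP}
\lambda(P_{a,b})=b+1.
\end{equation}

\begin{lemma}\label{montesinos}
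The Conway polynomial of $K_m(p,q,r)$ is $P_{a,b}$, where
\begin{equation}\label{pqr}
p+q=2b,\qquad pq+qr+rp=4a-1.
\end{equation}
\end{lemma}
\Pf
Let $\nabla_k$ be the Conway polynomial of the diagram with $k$ parallel edges instead of $m$.
The skein relation gives $\nabla_{k+1}=z\nabla_k+\nabla_{k-1}$, and then $\nabla_m=f_m\nabla_1+f_{m-1}\nabla_0$.
For $k=1$ we have the pretzel knot, and $\nabla_1=1+\frac14(pq+qr+rp+1)z^2$.
For $k=0$ we have the boundary of an annulus with $p+q$ half twists, and $\nabla_0=\frac12(p+q)z$.
\EPf

\begin{example}
In genus two, $P_{a,b}=1+(a+b+1)z^2+az^4$.
The knots $K_3(1,1,1)$, $K_3(1,1,3)$ and $K_3(1,3,1)$ are $5_1$, $7_5$ and $7_3$.
Their Conway polynomials are $1+3z^2+z^4$, $1+4z^2+2z^4$ and $1+5z^2+2z^4$.
\end{example}
We now prove a partial converse of Lemma \ref{montesinos}.

\begin{theorem}\label{structure}
Let $g\ge2$. There are an integer $\kappa\ge1$ and a finite set $\cE\subset\ZZ^4$ with the following property.
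If $b\ge\kappa$, $a\ge\kappa b$, and $K$ is an alternating knot with $\nabla_K=P_{a,b}$, then one of the following holds.
\begin{enumerate}
\item Up to mirror symmetry $K=K_m(p,q,r)$, where $p,q,r$ are odd positive integers satisfying (\ref{pqr}).
\item There are $(\alpha,\beta,\gamma,\delta)\in\cE$ and $x,y\in\ZZ$ such that
\begin{equation}\label{exceptional}
a=xy+\delta,\qquad b=\alpha x+\beta y+\gamma.
\end{equation}
\end{enumerate}
\end{theorem}
\Pf
Let $D=D^0(w)$ be a reduced alternating diagram of $K$, with Seifert graph $\Gamma$.
We have $P_{a,b}/a-z^2f_m=(f_m+bzf_{m-1})/a$.
By Formula (\ref{lambdaP}), Theorem \ref{parallel} applies when $\kappa$ is large enough.
So $\Gamma$ has a subgraph $B_0$ made of $m$ parallel edges.
Their endpoints have degree at least $3$, hence these edges are crossings of $D^0$ with $w_e=0$.
There are finitely many possibilities for the pair $(D^0,B_0)$.
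\pn
Let $W$ be the matrix of $\theta$ on $H_1(B_0)$. We have $\nabla_W=f_m$, and Formula (\ref{coeffs}) gives
$$\det W=1,\qquad\tr(W^{-1}W^T)=1.$$
The contracted graph $\Gamma/B_0$ is connected, has no bridge, and its homology $H_1(\Gamma)/H_1(B_0)$ has rank $d-(m-1)=2$.
It is therefore a union of two cycles with one common vertex, or a theta graph.
Let $\Gamma^*$ be the graph obtained from $\Gamma$ by replacing $B_0$ with a single edge $e_0$, so that $\Gamma^*/e_0=\Gamma/B_0$.
We distinguish three cases.
\pn
{\em First case: $\Gamma/B_0$ is a union of two cycles.}
We take a basis of $H_1(\Gamma)$ made of lifts of these two cycles, followed by a basis of $H_1(B_0)$.
For $e\notin B_0$, the form $v_e$ is the first or the second coordinate, up to sign.
By Formula (\ref{twist}), $V=V^0+{\rm diag}(\xi,\eta,0,\ldots,0)$ with $\xi,\eta\in\ZZ$. Expanding the determinant, we get
$$P_{a,b}=\xi\eta\,z^2f_m+\xi\,Q_1+\eta\,Q_2+Q_0,$$
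where the $Q_i\in\ZZ[z]$ depend only on $(D^0,B_0)$.
If $k_i$ is the coefficient of $z^d$ in $Q_i$, then
\begin{align*}
a&=(\xi+k_2)(\eta+k_1)+k_0-k_1k_2,\\
b&=\xi\,\lambda(Q_1)+\eta\,\lambda(Q_2)+\lambda(Q_0)-1.
\end{align*}
This has the form (\ref{exceptional}), with $x=\xi+k_2$ and $y=\eta+k_1$.
We define $\cE$ as the finite set of quadruples obtained in this way.
\pn
{\em Second case: $\Gamma/B_0$ is a theta graph, and $e_0$ is not a bridge of $\Gamma^*$.}
Then $\Gamma^*$ has no bridge and contracts to a theta graph, so it is a theta graph.
The edge $e_0$ is not a whole path, since otherwise $\Gamma^*/e_0$ would be a union of two cycles.
The graph $\Gamma$ is a single block.
By Lemma \ref{classical}, $D$ is special, and it is determined by its sign and by the plane graph $\Gamma$.
Removing the two vertices of $B_0$ leaves $\Gamma$ connected, so the rest of $\Gamma$ lies in one face of $B_0$.
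Thus $\Gamma$ is embedded as in Figure \ref{theta}.
\pn
The lengths $p,q,r$ of the three paths have the same parity, because $\Gamma$ is bipartite.
Replacing $m$ parallel crossings by one does not change the number of components, and a pretzel link with three even bands has three components.
Hence $p,q,r$ are odd, and $K$ is $K_m(p,q,r)$ or its mirror image.
Equations (\ref{pqr}) follow from Lemma \ref{montesinos}.
\pn
{\em Third case: $\Gamma/B_0$ is a theta graph, and $e_0$ is a bridge of $\Gamma^*$.}
We show that $b$ is bounded.
A theta graph has no cut vertex, so $e_0$ is a pendant edge.
Then $\Gamma$ has two blocks, a theta graph of sign $\eps$ and $B_0$ of sign $\eps_0$.
By Lemma \ref{classical}, we have, up to transposition,
$$V=\begin{pmatrix}A&C\\0&W\end{pmatrix},$$
where $A$ is of size $2$. We compute
$$\tr(V^{-1}V^T)=\tr(A^{-1}A^T)-\tr(A^{-1}CW^{-1}C^T)+1.$$
We also have $\det A\cdot\tr(A^{-1}A^T)=2\det A-(A_{12}-A_{21})^2$.
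Since $\det V=\det A$, Formula (\ref{lambda}) becomes
\begin{equation}\label{twoblocks}
b+1=(A_{12}-A_{21})^2+\tr\bigl(\adj A\cdot CW^{-1}C^T\bigr).
\end{equation}
Let us increase one $w_e$ by $1$.
This adds a matrix $\eps vv^T$ to $A$, and changes neither $C$ nor $W$.
The adjugate is linear on matrices of size $2$, and $\adj(vv^T)=uu^T$, where $u$ is $v$ rotated by a right angle.
The right-hand side of (\ref{twoblocks}) therefore increases by
$$\eps\,(C^Tu)^T\,W^{-1}\,(C^Tu)=\eps\,\omega^TW\omega,\qquad\hbox{where }\omega=W^{-1}C^Tu.$$
If the two blocks lie on the same side of their common circle, then by planarity their crossings do not interlace along it.
The intersection numbers between the two blocks vanish, and $C=0$.
If they lie on opposite sides, then $\eps=-\eps_0$, and $\eps\,\omega^TW\omega\le0$ by Lemma \ref{classical}.
So the increase is never positive, and $b+1\le\lambda(\nabla_{V^0})$.
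This case is excluded if $\kappa$ exceeds the values of $\lambda$ on the generators of genus $g$.
\EPf

\section{Applications to the recognition problem}
We fix $\kappa$ and $\cE$ as in Theorem \ref{structure}.
They are finite data depending only on $g$, and we shall not need their values.
We say that $(a,b)$ is exceptional if it satisfies (\ref{exceptional}) for some element of $\cE$ and some integers $x,y$.
This implies
\begin{align}
&b=\gamma&&\hbox{if }\alpha=\beta=0,\label{e0}\\
&b-\gamma\ \hbox{ divides }\ (\alpha+\beta)(a-\delta)&&\hbox{if exactly one of $\alpha,\beta$ is zero},\label{e1}\\
&(b-\gamma)^2-4\alpha\beta(a-\delta)\ \hbox{ is a square}&&\hbox{if }\alpha\beta\ne0.\label{e2}
\end{align}
Indeed, the last expression is $(\alpha x-\beta y)^2$.
Exceptional pairs can be avoided without changing $a$ modulo $b$.

\begin{lemma}\label{avoid}
There are positive integers $\Pi$, $J$ and $\kappa_1$, depending only on $\cE$, with the following property.
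Let $a_0$ and $b$ be positive integers such that $b$ is prime to $\Pi$ and $\gcd(4a_0-1,b)\ge\kappa_1$.
Then one can find in polynomial time an integer $j$, $0\le j<J$, such that $(a_0+jb,\,b)$ is not exceptional.
\end{lemma}
\Pf
To the elements of $\cE$ with $\alpha\beta\ne0$, we attach distinct primes $\pi$ not dividing $2\alpha\beta$.
Let $\Pi$ be their product, and let $J=(\abs{\cE}+1)\Pi$.
Put $a=a_0+jb$.
As $j$ varies modulo $\pi$, the expression in (\ref{e2}) takes all values modulo $\pi$, and one of them is not a square.
The Chinese remainder theorem gives a class of $j$ modulo $\Pi$ for which all the conditions (\ref{e2}) fail.
This class contains $\abs{\cE}+1$ integers of $[0,J)$, which we call the candidates.
\pn
We have $b\ge\kappa_1$, so the conditions (\ref{e0}) fail if $\kappa_1$ is large.
Let us consider a condition (\ref{e1}), say with $\alpha\ne0$ and $\beta=0$.
\pn
Suppose $\gamma=0$. The condition implies that $\gcd(4a_0-1,b)$ divides
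$$4\alpha(a-\delta)-\alpha(4a-1)=\alpha(1-4\delta)\ne0.$$
This is impossible if $\kappa_1>\abs{\alpha(1-4\delta)}$.
\pn
Suppose $\gamma\ne0$. If two candidates $j\ne j'$ satisfy the condition, then $b-\gamma$ divides $\alpha(j-j')b$, and hence $\alpha(j-j')\gamma$.
This is impossible if $\kappa_1>\abs{\gamma}+\abs{\alpha\gamma}J$.
\pn
Each element of $\cE$ thus rules out at most one candidate.
We find a remaining candidate by testing the divisibilities (\ref{e1}).
\EPf

The problem {\sc Partition} is the following. Given positive integers $s_1,\ldots,s_n$, are there signs $\sigma_i=\pm1$ such that $\sum\sigma_is_i=0$?
It is NP-complete \cite{Ka}.
In the next proof, the signs are encoded by square roots modulo a product of prime powers.
This device is due to Manders and Adleman \cite{MA}.

\begin{proposition}\label{reduction}
Given positive integers $s_1,\ldots,s_n$, one can compute in polynomial time a pair $(a,b)$ such that
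\begin{enumerate}
\item $b\ge\kappa$, $a\ge\kappa b$, and $(a,b)$ is not exceptional;
\item the solutions of (\ref{pqr}) in odd positive integers with $p\le q$ are in bijection with the solutions of $\sum\sigma_is_i=0$, counted up to a global change of sign.
\end{enumerate}
\end{proposition}
\Pf
We multiply the successive primes not dividing $2\Pi$ until their product $S$ exceeds $\kappa$, $\kappa_1$ and $\sum s_i$.
Let $\ell_1,\ldots,\ell_n$ be the first $n$ primes not dividing $2\Pi S$.
Let $R_i$ be the least power of $\ell_i$ greater than $40(nS+\kappa+J)$, and put
$$R=R_1\cdots R_n,\qquad b=RS.$$
We choose integers $h_i=u_iR/R_i$ such that
$$h_i\equiv s_i\Mod S,\qquad 0<u_i\le4S,\qquad \ell_i\nmid u_i,$$
with $u_1$ odd and the other $u_i$ even.
This is possible: the congruence and the parity determine $u_i$ modulo $2S$, which leaves two values, and $\ell_i$ does not divide both.
The sum $h=\sum h_i$ is odd, and
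$$h\le R/10,\qquad\kappa+J\le R/40.$$
Modulo $R_i$, the integer $h_i$ is a unit and the other $h_j$ vanish.
\pn
Since $b$ is odd, there is a unique integer $a_0$ such that $(h+\kappa)b\le a_0<(h+\kappa+1)b$ and
\begin{equation}\label{residue}
1-4a_0\equiv h^2\Mod R,\qquad 1-4a_0\equiv0\Mod S.
\end{equation}
We have $\gcd(4a_0-1,b)\ge S\ge\kappa_1$.
Lemma \ref{avoid} gives $a=a_0+jb$ such that $(a,b)$ is not exceptional.
It satisfies the same congruences (\ref{residue}), and
\begin{equation}\label{size}
(h+\kappa)\,b\le a<(h+\kappa+J)\,b\le bR/8.
\end{equation}
This proves the first statement.
All the primes used are bounded by a polynomial in the length of the input, so the computation takes polynomial time.
\pn
Equations (\ref{pqr}) are equivalent to
\begin{equation}\label{square}
q=2b-p,\qquad p^2+4a-1=2b\,(p+r).
\end{equation}
Let $(p,q,r)$ be a positive solution with $p\le q$.
Then $q\ge b$, and $pb\le pq<4a$ gives $p<R/2$ by (\ref{size}).
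We have $p^2\equiv h_i^2\Mod{R_i}$.
As $h_i$ is a unit modulo the odd prime power $R_i$, there is a unique sign $\sigma_i$ such that $p\equiv\sigma_ih_i\Mod{R_i}$.
The integers $p$ and $\sum\sigma_ih_i$ are congruent modulo $R$, and they differ by less than $R/2+R/10$. Hence
$$p=\sum\sigma_ih_i.$$
The squarefree integer $S$ divides $p^2$, so it divides $p$.
Consequently $\sum\sigma_is_i\equiv0\Mod S$.
Since $S>\sum s_i$, we get $\sum\sigma_is_i=0$.
\pn
Conversely, suppose that $\sum\sigma_is_i=0$, and let $p=\abs{\sum\sigma_ih_i}$.
This integer is odd, and $p\le h<b$.
The congruence $p^2\equiv1-4a$ holds modulo $R$, modulo $S$ and modulo $4$.
Therefore $4b$ divides $p^2+4a-1$, and Equations (\ref{square}) define odd integers $q>p$ and $r$.
By (\ref{size}), we have $r\ge2a/b-p\ge2h-p>0$.
The two constructions are inverse to each other.
\EPf

\begin{theorem}\label{main}
Let $g\ge2$. It is NP-complete to decide whether a polynomial of degree $2g$ is the Conway polynomial of an alternating knot.
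The same holds for special alternating knots.
The problem is NP-hard for every class of alternating knots which contains the knots $K_m(p,q,r)$.
\end{theorem}
\Pf
Let $\cC$ be such a class.
To an instance of {\sc Partition}, we associate the polynomial $P_{a,b}$ given by Proposition \ref{reduction}.
If the instance has a solution, then so have Equations (\ref{pqr}), and $P_{a,b}$ is the Conway polynomial of a knot of $\cC$ by Lemma \ref{montesinos}.
If it has no solution, then both cases of Theorem \ref{structure} are impossible, and $P_{a,b}$ is not the Conway polynomial of any alternating knot.
This proves NP-hardness. We conclude by Proposition \ref{inNP}.
\EPf

\begin{corollary}
Unless ${\rm NP}={\rm coNP}$, there is no system of obstructions, with certificates that can be checked in polynomial time, which rules out exactly the polynomials that do not come from alternating knots.
\end{corollary}
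This also excludes criteria that can be tested in polynomial time with the help of integer factorization, since a factorization can be certified.

\begin{remark}
The reduction preserves the number of solutions.
A reduced alternating diagram has the minimal number of crossings, so $K_m(p,q,r)$ has crossing number $2b+r+m-1$.
Given $(a,b)$, this determines $r$, and then $\{p,q\}$.
Up to mirror symmetry and orientation, the alternating knots with Conway polynomial $P_{a,b}$ are thus in bijection with the partitions of $s_1,\ldots,s_n$ into two parts of equal sum.
\end{remark}
Theorem \ref{structure} also has a consequence which does not depend on any conjecture of complexity theory.

\begin{theorem}\label{noformula}
Let $g\ge2$. The set of Conway polynomials of alternating knots of genus $g$ is not defined by any finite Boolean combination of polynomial inequalities and polynomial congruences (with fixed moduli) in the coefficients.
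\end{theorem}
\Pf
Suppose that there is such a formula, and let $\mu$ be a common multiple of its moduli.
Let $b\ge\kappa$ be an odd prime not dividing $\mu$.
A polynomial in $a$ has a constant sign for large $a$.
So, for large $a$, the value of the formula at $P_{a,b}$ depends only on $a$ modulo $\mu$.
\pn
By Lemma \ref{montesinos}, the knot $K_m(1,2b-1,2k-1)$ has Conway polynomial $P_{kb,b}$ for every $k\ge1$.
Taking for $k$ a large multiple of $\mu$, we deduce that $P_{a,b}$ comes from an alternating knot for all large multiples $a$ of $\mu$.
\pn
The multiples $a$ of $\mu$ such that $1-4a$ is not a square modulo $b$ have density $(b-1)/(2b\mu)\ge1/(3\mu)$.
For these, Equations (\ref{square}) have no solution.
By Theorem \ref{structure}, all but finitely many of these pairs $(a,b)$ are exceptional.
\pn
Now, for large $b$ no condition (\ref{e0}) holds.
A condition (\ref{e2}) holds on a set of integers $a$ of density $0$.
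A condition (\ref{e1}) holds on a set of density at most $\abs{\alpha+\beta}/\abs{b-\gamma}$.
For $b$ large enough, the sum of these densities is less than $1/(3\mu)$, a contradiction.
\EPf

\begin{example}
Infinitely many linear inequalities and congruences do not suffice either.
Let $(a,b)$ be given by Proposition \ref{reduction}, for an instance without solution.
Then $P_{a,b}$ does not come from an alternating knot.
But it lies on a segment joining $P_{b,b}$ to some $P_{kb,b}$, so it satisfies every linear inequality that holds for the special alternating knots of genus $g$.
\pn
Moreover, $1-4a$ is a square modulo $b$. Hence Equations (\ref{square}) have a solution in odd integers with $p,q>0$, and necessarily $r<0$.
Adding $2k\mu$ to $r$ adds $k\mu b$ to $a$.
For every modulus $\mu$, the polynomial $P_{a,b}$ is therefore congruent to the Conway polynomial of a special alternating knot.
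\end{example}

\section{Questions}
The knots of our reduction have a fixed genus and exponentially many crossings.
In fixed genus this cannot be avoided.
By the proof of Proposition \ref{inNP}, an exhaustive search then takes a time which is polynomial in $\abs{c_{2g}}$ and in the length of the input.
The opposite situation is that of monic polynomials of large degree.

\begin{question}
Is it NP-complete to decide whether a monic polynomial of arbitrary degree is the Conway polynomial of an alternating knot?
\end{question}
Theorem \ref{main} applies to alternating knots with at most three bridges, but its proof does not apply to two-bridge knots.
The hardness comes from the parameter $r$, which acts as a free quotient in Equation (\ref{square}).
For a two-bridge knot of Conway form $C(2b_1,\ldots,2b_{2g})$, the leading coefficient is $\pm b_1\cdots b_{2g}$ (see \cite{KP}), so every parameter divides a given integer.

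\begin{question}
Can the Conway polynomials of two-bridge knots be recognized in polynomial time, when the factorization of the leading coefficient is given?
\end{question}

\end{document}
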